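\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\tr}{tr}

\title{Hamming graphs over large alphabets are determined by their spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we prove that the Hamming graph $H(D,q)$ is determined by its adjacency spectrum whenever $q\geq 16D^2$. A result of this kind was previously known only for diameter $D\leq 3$. The proof rests on a structure theorem for graphs with smallest eigenvalue at least $-D$ and two spectral gaps. It implies that, in a graph cospectral with $H(D,q)$, every neighborhood is a union of $D$ cliques. We then show that a cospectral graph with this property is $H(D,q)$ as soon as $q>D$, and this last condition is sharp.
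\end{abstract}

\noindent\textbf{MSC2020}: 05C50, 05E30, 05C75

\section{Introduction}\label{sec:intro}

We consider only finite simple graphs, and write $x\sim y$ when the vertices $x$ and $y$ are adjacent. The \emph{spectrum} of a graph $G$ is the multiset of eigenvalues of its adjacency matrix $A=A(G)$. Graphs with equal spectra are \emph{cospectral}, and $G$ is \emph{determined by its spectrum} if every graph cospectral with $G$ is isomorphic to $G$.

The \emph{local graph} $\Delta(x)$ is the subgraph induced on the neighbors of $x$. Its number of edges, denoted by $t(x)$, is the number of triangles through $x$. We say that $G$ is \emph{locally} $DK_{q-1}$ if every local graph is the disjoint union of $D$ complete graphs on $q-1$ vertices.

Let $D\geq 1$ and $q\geq 2$ be integers. The \emph{Hamming graph} $H(D,q)$ has vertex set $\{1,\ldots,q\}^D$, and two words are adjacent if they differ in exactly one coordinate. It is locally $DK_{q-1}$, and its eigenvalues are
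\begin{equation}\label{eq:spectrum}
jq-D\quad\text{with multiplicity}\quad\binom Dj(q-1)^{D-j},\qquad j=0,1,\ldots,D.
\end{equation}

We study the question of which Hamming graphs are determined by their spectrum. Shrikhande \cite{Shr} answered it for $D=2$, where $q=4$ is the only exception. Cospectral mates are known for $q=2$ and $D\geq4$, for $q=4$ and $D\geq 2$, and for $3\leq q\leq D$; see \cite{DHKS}. Egawa \cite{Ega} characterized the Hamming graphs among distance-regular graphs, but a graph cospectral with a distance-regular graph need not be distance-regular. The closest earlier result is due to Bang, Van Dam and Koolen.

\begin{theorem}[\cite{BDK}]\label{thm:BDK}
\begin{enumerate}
\item The graph $H(3,q)$ is determined by its spectrum for $q\geq 36$.
\item For fixed $D\geq2$ and sufficiently large $q$, every graph cospectral with $H(D,q)$ is locally $DK_{q-1}$.
\end{enumerate}
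\end{theorem}

This left open whether $H(D,q)$ is determined by its spectrum for fixed $D\geq4$ and large $q$; see \cite{DKT} for a survey of the area. As far as we know, no Hamming graph of diameter at least four had been shown to be determined by its spectrum. Our main result settles the question for every diameter.

\begin{theorem}\label{thm:main}
Let $D\geq3$ and $q\geq16D^2$ be integers. Then $H(D,q)$ is determined by its spectrum.
\end{theorem}

Theorem \ref{thm:main} is a consequence of two results. For the first, we say that a graph is of \emph{type} $(D,q)$ if it is regular with valency $D(q-1)$ and all its eigenvalues lie in
$$\{-D,\ q-D\}\cup[2q-D,\infty).$$

\begin{theorem}\label{thm:structure}
Let $D\geq3$ and $q\geq16D^2$ be integers, and let $G$ be a graph of type $(D,q)$. Then every vertex $x$ satisfies $t(x)\geq D\binom{q-1}{2}$, with equality if and only if $\Delta(x)\cong DK_{q-1}$.
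\end{theorem}

The second result needs only $q>D$.

\begin{theorem}\label{thm:geometric}
Let $q>D\geq2$ be integers, and let $G$ be cospectral with $H(D,q)$. If the vertex set of every local graph of $G$ is a union of at most $D$ cliques, then $G\cong H(D,q)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm:structure} implies Theorem \ref{thm:BDK} \textup{(ii)} with a quadratic bound on $q$, whereas the argument in \cite{BDK} requires $q$ of order $D^4$. For $D=3$, the bound $36$ of Theorem \ref{thm:BDK} \textup{(i)} is better than ours.
\item The case $D=3$ of Theorem \ref{thm:geometric} is due to Bang and Koolen \cite{BK}. Its conclusion fails for all $3\leq q\leq D$; see Remark \ref{rem:sharp}.
\item A regular graph that is determined by its adjacency spectrum is also determined by its Laplacian spectrum and by its signless Laplacian spectrum \cite{DH}. So Theorem \ref{thm:main} holds for these spectra too.
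\end{enumerate}
\end{remark}

\subsection{Smallest eigenvalue, cliques and lines}

Our use of cliques parallels the structure theory of Cao, Koolen, Liu and Yang \cite{CKLY} for signed graphs with fixed smallest eigenvalue, which builds on work of Hoffman \cite{Hof} and of Kim, Koolen and Yang \cite{KKY}. In that theory one first finds large, nearly complete subgraphs. The bound $\lambda_{\min}\geq\lambda$ then shows that each vertex lies in at most $\lfloor-\lambda\rfloor$ of them. Finally, one treats them as new (``fat'') vertices and studies their incidences with the original vertices.

In \cite{CKLY} the cliques come from Ramsey's theorem, and a subgraph of bounded valency is left uncovered. We need a polynomial bound, and we must cover every edge. We achieve both by using two more positive semidefinite integer matrices besides $A+DI$, namely a quadratic and a cubic polynomial in $A$. The quadratic one bounds the number of common neighbors of two vertices, as in \cite{BDK}. The cubic one produces the cliques.

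Once the cliques are known, we regard them as the lines of a geometry. The spectrum shows that this geometry has no pentagons. For $q>D$, the absence of pentagons bounds the number of quadrangles, and the spectrum shows that this bound is attained. The case of equality leads to the Hamming graph.

We do not settle the intermediate range of $q$.

\begin{problem}
For which $q$ with $D<q<16D^2$ is $H(D,q)$ determined by its spectrum?
\end{problem}

By Theorem \ref{thm:geometric}, a cospectral mate in this range must have a local graph that cannot be covered by $D$ cliques.

Section \ref{sec:type} introduces the three matrices and derives the estimates we need. Section \ref{sec:cliques} finds the cliques in a local graph, and Section \ref{sec:lines} deals with lines and polygons. The three theorems are proved in Section \ref{sec:proofs}.

\section{\texorpdfstring{Graphs of type $(D,q)$}{Graphs of type (D,q)}}\label{sec:type}

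\subsection{Definitions}

Let $D\geq2$, let $G$ be a graph of type $(D,q)$ with adjacency matrix $A$, and put
$$k=D(q-1),\qquad c=D(D-1).$$
For distinct vertices $x,y$, let $a(x,y)$ be the number of their common neighbors. We call a vertex $x$ \emph{light} if $t(x)\leq D\binom{q-1}2$, that is, if $2t(x)\leq k(q-2)$. Define
$$M=A+DI,\qquad P=M(M-qI),\qquad R=M(M-qI)(M-2qI).$$
For real symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite. If $X\succeq0$, then $X_{xy}^2\leq X_{xx}X_{yy}$ for all $x,y$. If $X,Y\succeq0$, then $\sum_{x,y}X_{xy}Y_{xy}=\tr(XY)\geq0$. We identify induced subgraphs with their vertex sets, and write $\mathbf 1_U$ for the characteristic vector of a set $U$.

\subsection{\texorpdfstring{Results on graphs of type $(D,q)$}{Results on graphs of type (D,q)}}

\begin{lemma}\label{lem:cospectral}
A graph cospectral with $H(D,q)$ is connected, has $q^D$ vertices and is of type $(D,q)$. The average of $t(x)$ over its vertices is $D\binom{q-1}2$.
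\end{lemma}

\begin{proof}
The traces of $A^0$, $A^2$ and $A^3$ give the numbers of vertices, edges and triangles, so these are the same as in $H(D,q)$. In particular, the average valency equals the largest eigenvalue $D(q-1)$. Hence the all-ones vector is an eigenvector, and the graph is regular. It is connected because its largest eigenvalue is simple, and it is of type $(D,q)$ by \eqref{eq:spectrum}.
\end{proof}

In the rest of this section, $G$ is any graph of type $(D,q)$.

\begin{lemma}\label{lem:psd}
The matrices $M$, $P$ and $R$ are positive semidefinite. Moreover,
$$R\preceq(D-2)qP\qquad\text{and}\qquad APA\preceq4q^2P+(D+2)qR.$$
\end{lemma}

\begin{proof}
All these matrices are polynomials in $M$, so it suffices to compare them on each eigenspace of $M$. An eigenvalue $\theta$ of $M$ is $0$, is $q$, or lies in $[2q,Dq]$. In the first two cases $P$, $R$ and $APA$ vanish on the eigenspace. In the last case $P$ acts as a positive scalar, $R$ acts as $(\theta-2q)P$, and $APA$ acts as $(\theta-D)^2P$. The lemma follows from $0\leq\theta-2q\leq(D-2)q$ and
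\[
(\theta-D)^2\leq\theta^2=4q^2+(\theta+2q)(\theta-2q)\leq4q^2+(D+2)q(\theta-2q).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:entries}
For distinct vertices $x,y$ of $G$, the following hold.
\begin{enumerate}
\item $P_{xx}=c$ and $|P_{xy}|\leq c$.
\item If $x\not\sim y$, then $a(x,y)=P_{xy}\leq c$.
\item If $x\sim y$, then $a(x,y)=q-2D+P_{xy}$.
\item $R_{xx}=(D-2)c+2t(x)-k(q-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $P=A^2+(2D-q)A+D(D-q)I$. Together with $P\succeq0$, this gives (i)--(iii). Since $R=AP-(2q-D)P$, for all vertices $x,z$ we have
\begin{equation}\label{eq:R}
R_{xz}=\sum_{w\sim x}P_{wz}-(2q-D)P_{xz}.
\end{equation}
Taking $z=x$ and using (iii), we get
$$R_{xx}=2t(x)+k(2D-q)-(2q-D)c=2t(x)-k(q-2)+2k(D-1)-(2q-D)c.$$
As $k(D-1)=c(q-1)$, this is (iv).
\end{proof}

At a light vertex, the diagonal entry of $R$ is bounded independently of $q$. This has two consequences.

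\begin{lemma}\label{lem:light}
Let $x$ be a light vertex of $G$. The following hold.
\begin{enumerate}
\item $|R_{xy}|\leq(D-2)c\sqrt q$ for every vertex $y$.
\item The sum of $a(y,z)$ over all ordered pairs of distinct non-adjacent vertices $y,z$ of $\Delta(x)$ is at most $2cq(2q+D^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma \ref{lem:entries} (iv) gives $R_{xx}\leq(D-2)c$, and Lemma \ref{lem:psd} gives $R_{yy}\leq(D-2)qc$. Now use $R\succeq0$.

(ii) Let $\Sigma$ be the sum in question. Let $\Sigma'$ be the sum of $P_{yz}$ over all ordered pairs of adjacent vertices of $\Delta(x)$. By Lemmas \ref{lem:psd} and \ref{lem:entries},
$$kc+\Sigma+\Sigma'=\sum_{y,z\in\Delta(x)}P_{yz}=(APA)_{xx}\leq4q^2c+(D+2)q(D-2)c\leq4q^2c+D^2qc.$$
The principal submatrices of $M$ and $P$ on $\Delta(x)$ are positive semidefinite, so
$$0\leq\sum_{y,z\in\Delta(x)}M_{yz}P_{yz}=Dkc+\Sigma'.$$
Thus $-\Sigma'\leq D^2qc$, and $\Sigma\leq4q^2c+2D^2qc$.
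\end{proof}

\section{Local graphs and large cliques}\label{sec:cliques}

In this section, we show that the local graph at a light vertex can be partitioned into at most $D$ cliques.

\subsection{Two lemmas on cliques}

The first lemma is a variant of the classical clique arguments of Bose \cite{Bose}.

\begin{lemma}\label{lem:clique}
Let $F$ be a graph on $d$ vertices in which any two distinct non-adjacent vertices have at most $c$ common neighbors. The following hold.
\begin{enumerate}
\item A vertex outside a maximal clique $C$ has at most $c$ neighbors in $C$. In particular, two distinct maximal cliques share at most $c$ vertices.
\item Let $\nu$ be the number of ordered pairs of distinct non-adjacent vertices of $F$. If $d\geq15c$ and $\nu<\frac{16}3cd$, then $F$ has a clique with more than $\frac23d$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A vertex $z\notin C$ is non-adjacent to some $w\in C$, and every neighbor of $z$ in $C$ is a common neighbor of $z$ and $w$. For a second maximal clique $C'$, apply this to a vertex of $C'\setminus C$.

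(ii) Let $\nu(z)$ be the number of vertices other than $z$ that are not adjacent to $z$, so that $\nu=\sum_z\nu(z)$. Two distinct non-adjacent vertices $z,w$ have at least $d-\nu(z)-\nu(w)$ common neighbors. Hence the vertices with $\nu(z)<(d-c)/2$ are pairwise adjacent. Let $C$ be a maximal clique containing all of them, and put $s=|C|$. Then
$$\sum_{z\notin C}\nu(z)\geq(d-s)\frac{d-c}2\qquad\text{and}\qquad\sum_{z\in C}\nu(z)\geq(d-s)(s-c),$$
where the second inequality counts the non-adjacent pairs between $C$ and its complement using (i). Since $c\leq d/15$, we obtain
$$\nu\geq(d-s)\Bigl(s+\frac{d-3c}2\Bigr)\geq(d-s)\Bigl(s+\frac{2d}5\Bigr).$$
The last expression is concave in $s$. It equals $\frac{18}{45}d^2$ at $s=0$ and $\frac{16}{45}d^2$ at $s=\frac23d$. As $\nu<\frac{16}3cd\leq\frac{16}{45}d^2$, we must have $s>\frac23d$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $F$ be a graph on $D(q-1)$ vertices whose vertex set is a union of at most $D$ cliques. Then $F$ has at least $D\binom{q-1}2$ edges, with equality if and only if $F\cong DK_{q-1}$.
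\end{lemma}

\begin{proof}
Partition the vertex set into cliques of sizes $s_1,\ldots,s_D\geq0$. The number of edges inside these cliques is
$$\sum_{i=1}^D\binom{s_i}2=D\binom{q-1}2+\frac12\sum_{i=1}^D(s_i-q+1)^2.$$
So the bound holds, with equality exactly when every $s_i$ is $q-1$ and $F$ has no other edges.
\end{proof}

\subsection{Large cliques}

Throughout this subsection, $D\geq3$, $q\geq16D^2$, $G$ is a graph of type $(D,q)$, and $x$ is a light vertex of $G$. Note that $2D\leq c<q/16$ and $2D+c=D^2+D\leq q/12$. By Lemma \ref{lem:entries}, every $y\in\Delta(x)$ satisfies $q-D^2-D\leq a(x,y)\leq q-2D+c$. Consequently,
\begin{equation}\label{eq:degree}
a(x,y)\geq15c,\qquad a(x,y)\geq\frac9{10}q,\qquad a(x,y)+1\leq q+c.
\end{equation}
By Lemma \ref{lem:entries} (ii), Lemma \ref{lem:clique} applies to every induced subgraph of $G$. A \emph{large clique} is a maximal clique of $\Delta(x)$ with at least $\frac35q$ vertices.

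\begin{lemma}\label{lem:exists}
Every vertex of $\Delta(x)$ lies in a large clique.
\end{lemma}

\begin{proof}
Let $y\in\Delta(x)$. Let $T$ be the set of common neighbors of $x$ and $y$, and let $U=\Delta(x)\setminus(T\cup\{y\})$. Put $d=|T|$ and $p=P_{xy}$, so that $d=q-2D+p$. For the graph induced on $T$, define $\nu$ and $\nu(z)$ as in Lemma \ref{lem:clique} and its proof.

A vertex $z\in T$ has $a(x,z)$ neighbors in $\Delta(x)$. One of them is $y$, and $d-1-\nu(z)$ of them lie in $T$. So the number of its neighbors in $U$ is
$$a(x,z)-d+\nu(z)=P_{xz}-p+\nu(z).$$
On the other hand, a vertex $w\in U$ has at most $a(w,y)=P_{wy}$ neighbors in $T$. Counting the edges between $T$ and $U$ gives
$$\sum_{w\in U}P_{wy}\geq\sum_{z\in T}P_{xz}-dp+\nu.$$
By \eqref{eq:R}, we have $R_{xy}=c+\sum_{z\in T}P_{zy}+\sum_{w\in U}P_{wy}-(2q-D)p$. Therefore
\begin{equation}\label{eq:nu}
\nu\leq R_{xy}+(2q-D)p+dp-\sum_{z\in T}(P_{xz}+P_{yz}).
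\end{equation}

We bound the four terms on the right. By Lemma \ref{lem:light} (i), the inequality $D\leq\sqrt q/4$ and \eqref{eq:degree}, we have $R_{xy}<cq/4\leq cd/3$. For the second term, we claim that $qp\leq cd$. If $d\geq q$, this follows from $p\leq c$. If $d<q$, then $p=2D-(q-d)\leq c-(q-d)$, and so $qp\leq qc-c(q-d)=cd$. Hence $(2q-D)p\leq2cd$, the case $p<0$ being trivial. By Lemma \ref{lem:entries} (i), the third term is at most $cd$ and the fourth is at most $2cd$.

Thus \eqref{eq:nu} gives $\nu<\frac{16}3cd$. By \eqref{eq:degree} and Lemma \ref{lem:clique} (ii), the set $T$ contains a clique with more than $\frac23d\geq\frac35q$ vertices. Add $y$ to it and extend it to a maximal clique of $\Delta(x)$.
\end{proof}

\begin{lemma}\label{lem:partition}
The large cliques partition $\Delta(x)$. The number $e$ of edges joining different large cliques is at most $\frac{33}{256}q^2$.
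\end{lemma}

\begin{proof}
Suppose that $y$ lies in two large cliques. By Lemma \ref{lem:clique} (i), their union has at least $\frac65q-c$ vertices. It consists of $y$ and neighbors of $y$ in $\Delta(x)$, so by \eqref{eq:degree} it has at most $q+c$ vertices. This gives $q\leq10c$, a contradiction. With Lemma \ref{lem:exists}, the first statement follows.

Count the ordered triples $(y,w,z)$ of distinct vertices of $\Delta(x)$ with $y\sim w\sim z$ and $y\not\sim z$. By Lemma \ref{lem:light} (ii), there are at most $2cq(2q+D^2)$ of them. Let $\{y,w\}$ be an edge joining different large cliques. By Lemma \ref{lem:clique} (i), the large clique of $w$ contains at least $\frac35q-c\geq\frac12q$ vertices $z$ that are not adjacent to $y$. Each gives the two triples $(y,w,z)$ and $(z,w,y)$. The same holds with $y$ and $w$ interchanged, so this edge gives at least $2q$ triples. Each of these triples contains only one edge joining different large cliques, so none is counted twice. Hence
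\[
e\leq c(2q+D^2)\leq\frac q{16}\cdot\frac{33q}{16}.\qedhere
\]
\end{proof}

The next proposition is our quantitative counterpart of the bound $\lfloor-\lambda\rfloor$ in \cite[Theorem 1.3 (i)]{CKLY}. The normalized characteristic vector of a large clique takes the role of a fat vertex.

\begin{proposition}\label{prop:D}
The local graph $\Delta(x)$ is partitioned into at most $D$ large cliques.
\end{proposition}

\begin{proof}
Suppose that $C_1,\ldots,C_{D+1}$ are distinct large cliques. Let $s_i=|C_i|$, and let $e_{ij}$ be the number of edges between $C_i$ and $C_j$. Consider
$$\mathbf v=\mathbf 1_{\{x\}}-\sum_{i=1}^{D+1}\frac1{s_i}\mathbf 1_{C_i}.$$
We have $M_{xx}=D$, $\mathbf 1_{\{x\}}^TM\mathbf 1_{C_i}=s_i$ and $\mathbf 1_{C_i}^TM\mathbf 1_{C_i}=s_i^2+(D-1)s_i$. Using $s_i\geq\frac35q$ and Lemma \ref{lem:partition}, we find
\begin{align*}
\mathbf v^TM\mathbf v&=D-2(D+1)+\sum_{i=1}^{D+1}\Bigl(1+\frac{D-1}{s_i}\Bigr)+2\sum_{i<j}\frac{e_{ij}}{s_is_j}\\
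&\leq-1+\frac{5(D^2-1)}{3q}+\frac{50e}{9q^2}\ \leq\ -1+\frac5{48}+\frac{275}{384}\ <\ 0.
\end{align*}
This contradicts $M\succeq0$.
\end{proof}

\section{Lines and polygons}\label{sec:lines}

In this section, $D\geq2$, $q\geq3$, and $G$ is a graph that is locally $DK_{q-1}$.

\subsection{Definitions of lines and polygons}

A \emph{line} is a maximal clique of $G$. Each line has $q$ vertices, and each vertex lies on $D$ lines. Two adjacent vertices $x,y$ lie on a unique line, denoted by $xy$, which consists of $x$, $y$ and their common neighbors. It follows that
\begin{equation}\label{eq:one}
\text{a vertex outside a line has at most one neighbor on that line.}
\end{equation}

A walk is \emph{turning} if any two consecutive edges of it lie on different lines. A \emph{$j$-gon} is a sequence $(x_0,\ldots,x_{j-1})$ such that $x_i\sim x_{i+1}$ and $x_{i-1}x_i\neq x_ix_{i+1}$ for all $i$, with indices modulo $j$. We denote the number of $j$-gons by $\pi_j(G)$, and call the $4$-gons \emph{quadrangles} and the $5$-gons \emph{pentagons}.

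A \emph{corner} is a triple $(y,x,L)$, where $y\sim x$ and $L$ is a line through $x$ other than $xy$. For such a corner, let
$$Q(y,x,L)=\{(x',y')\mid x'\in L\setminus\{x\},\ y'\neq x,\ x'\sim y'\sim y\}.$$
If $(x',y')\in Q(y,x,L)$, then \eqref{eq:one} gives in turn $x'\not\sim y$, $y'\notin L$ and $y'\not\sim x$. So $(y,x,x',y')$ is a quadrangle. Conversely, each quadrangle $(y,x,x',y')$ arises in this way from the single corner $(y,x,xx')$. Hence
\begin{equation}\label{eq:corners}
\pi_4(G)=\sum_{(y,x,L)}|Q(y,x,L)|.
\end{equation}

\subsection{Results on polygons}

We first read off $\pi_4$ and $\pi_5$ from the spectrum. We use the standard recurrence for non-backtracking walks in a regular hypergraph; compare \cite{LS}.

\begin{lemma}\label{lem:polygons}
If $G$ is cospectral with $H(D,q)$, then $\pi_4(G)=q^DD(D-1)(q-1)^2$ and $\pi_5(G)=0$.
\end{lemma}

\begin{proof}
Let $W_j$ be the matrix whose $(x,y)$-entry is the number of turning walks of length $j$ from $x$ to $y$. Then $W_1=A$ and $W_2=A^2-(q-2)A-D(q-1)I$. For $j\geq2$,
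$$W_jA=W_{j+1}+(q-2)W_j+(D-1)(q-1)W_{j-1}.$$
Indeed, extend a turning walk $x_0,\ldots,x_j$ by a neighbor $x_{j+1}$ of $x_j$. The three terms count the extensions in which $x_{j+1}$ is off the line $x_{j-1}x_j$, is on this line but differs from $x_{j-1}$, and equals $x_{j-1}$, respectively. So $W_j$ is a polynomial in $A$ whose coefficients depend only on $j$, $D$ and $q$. Thus $\tr W_j$ is the same for $G$ and for $H(D,q)$.

A closed turning walk is a polygon unless its first and last edges lie on the same line $L$. Suppose this happens for $x_0,x_1,x_2,x_3,x_0$. Then $x_2\notin L$ is adjacent to $x_1,x_3\in L$, so $x_1=x_3$ by \eqref{eq:one}, and the walk is not turning at $x_2$. Hence $\tr W_4=\pi_4(G)$.

Suppose it happens for $x_0,x_1,\ldots,x_4,x_0$. If $x_1=x_4$, then the triangle $x_1,x_2,x_3$ lies on one line, and again the walk is not turning. So $(x_1,x_2,x_3,x_4)$ is a quadrangle, and $x_0$ is one of the $q-2$ other vertices of the line $x_4x_1$. Every such choice gives a walk of this kind. Hence $\tr W_5=\pi_5(G)+(q-2)\pi_4(G)$.

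These formulas also hold for $H(D,q)$, so it remains to count polygons there. Each edge of $H(D,q)$ changes one coordinate. In a polygon, consecutive edges change different coordinates, and no coordinate is changed exactly once. In a quadrangle or pentagon, each coordinate that is changed is therefore changed exactly twice. So there are no pentagons, and the quadrangles correspond bijectively to the $q^DD(D-1)(q-1)^2$ turning walks of length two.
\end{proof}

The following lemma is the step that uses $q>D$.

\begin{lemma}\label{lem:corner}
Suppose that $q>D$ and $\pi_5(G)=0$. Then $|Q(y,x,L)|\leq q-1$ for every corner $(y,x,L)$. If equality holds, then
\begin{enumerate}
\item each $x'\in L\setminus\{x\}$ occurs in exactly one pair $(x',y')\in Q(y,x,L)$, and
\item the line $yy'$ is the same for all pairs $(x',y')\in Q(y,x,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form an array whose $q-1$ rows are indexed by $L\setminus\{x\}$ and whose $D-1$ columns are indexed by the lines through $y$ other than $xy$. For each $(x',y')\in Q(y,x,L)$, mark the cell $(x',yy')$. Since $x'\not\sim y$, the vertex $x'$ is off the line $yy'$, and by \eqref{eq:one} its only neighbor on that line is $y'$. So different pairs mark different cells.

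Suppose that $(x',y')$ and $(x'',y'')$ mark cells in different rows and different columns. The closed walk $y,y',x',x'',y'',y$ uses the lines
$$yy',\quad y'x',\quad L,\quad x''y'',\quad y''y.$$
Consecutive lines in this list differ, because $(y,x,x',y')$ and $(y,x,x'',y'')$ are quadrangles. The first and the last differ by assumption. This is a pentagon, a contradiction.

Thus any two marked cells share a row or a column, and so all marked cells lie in one row or all lie in one column. A row has $D-1<q-1$ cells and a column has $q-1$ cells. Hence at most $q-1$ cells are marked, and in the case of equality they form a full column. This gives (i) and (ii).
\end{proof}

\begin{proposition}\label{prop:drg}
Suppose that $q>D$ and that $G$ is cospectral with $H(D,q)$. Let $o$ be any vertex, and let $G_i$ be the set of vertices at distance $i$ from $o$. For $0\leq i\leq D$, each vertex of $G_i$ has exactly $i$ neighbors in $G_{i-1}$ and exactly $(D-i)(q-1)$ neighbors in $G_{i+1}$.
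\end{proposition}

\begin{proof}
There are $q^DD(q-1)(D-1)$ corners. By \eqref{eq:corners} and Lemma \ref{lem:polygons}, the average of $|Q(y,x,L)|$ is $q-1$, and there are no pentagons. So equality holds in Lemma \ref{lem:corner} for every corner. If $y$ and $x'$ are at distance two and $x$ is a common neighbor, then $(y,x,xx')$ is a corner. By Lemma \ref{lem:corner} (i), any two vertices at distance two therefore have exactly two common neighbors.

We claim that for $z\in G_i$, at least $i$ lines through $z$ meet $G_{i-1}$. This is clear for $i\leq1$. Let $i\geq2$, and choose a neighbor $y\in G_{i-1}$ of $z$. By induction, $y$ has neighbors $w_1,\ldots,w_{i-1}\in G_{i-2}$ such that the lines $yw_h$ are distinct. Each $w_h$ is at distance two from $z$. Let $y_h$ be their common neighbor other than $y$. Then $y_h\in G_{i-1}$.

Since $w_h$ is off the line $zy$, it follows from \eqref{eq:one} that the line $L_h=zy_h$ differs from $zy$. So $(y,z,L_h)$ is a corner, and $(y_h,w_h)\in Q(y,z,L_h)$. If $L_h=L_{h'}$, then Lemma \ref{lem:corner} (ii) gives $yw_h=yw_{h'}$, and hence $h=h'$. Thus $zy,L_1,\ldots,L_{i-1}$ are $i$ distinct lines through $z$ that meet $G_{i-1}$, which proves the claim.

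A line that meets $G_{i-1}$ does not meet $G_{i+1}$. So each vertex of $G_i$ has at least $i$ neighbors in $G_{i-1}$ and at most $(D-i)(q-1)$ neighbors in $G_{i+1}$. Counting the edges between $G_i$ and $G_{i+1}$ gives
$$(i+1)|G_{i+1}|\leq(D-i)(q-1)|G_i|\qquad(0\leq i\leq D).$$
Hence $G_{D+1}$ is empty and $|G_i|\leq\binom Di(q-1)^i$. By Lemma \ref{lem:cospectral}, $G$ is connected and has $q^D=\sum_i\binom Di(q-1)^i$ vertices. So all these inequalities are equalities, and the proposition follows.
\end{proof}

\section{\texorpdfstring{Proofs of Theorems \ref{thm:main}, \ref{thm:structure} and \ref{thm:geometric}}{Proofs of the theorems}}\label{sec:proofs}

We begin with the structure theorem.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:structure}}]
If $x$ is not light, then $t(x)>D\binom{q-1}2$, and in particular $\Delta(x)\not\cong DK_{q-1}$. If $x$ is light, then $\Delta(x)$ is a union of at most $D$ cliques by Proposition \ref{prop:D}. Lemma \ref{lem:convex} then gives $t(x)=D\binom{q-1}2$ and $\Delta(x)\cong DK_{q-1}$.
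\end{proof}

The conclusion of Proposition \ref{prop:drg} says that $G$ is distance-regular with intersection numbers $c_i=i$ and $b_i=(D-i)(q-1)$. Such graphs were classified by Egawa. A \emph{Doob graph} is a Cartesian product of one or more Shrikhande graphs and any number of copies of $K_4$.

\begin{theorem}[\cite{Ega}]\label{thm:Egawa}
A distance-regular graph of diameter $D$ with the same intersection numbers as $H(D,q)$ is isomorphic to $H(D,q)$, unless $q=4$ and it is a Doob graph.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:geometric}}]
By Lemma \ref{lem:cospectral}, $G$ is regular with valency $D(q-1)$, and the average of $t(x)$ is $D\binom{q-1}2$. By Lemma \ref{lem:convex}, no $t(x)$ is below this average. So equality holds at every vertex, and $G$ is locally $DK_{q-1}$. By Proposition \ref{prop:drg} and Theorem \ref{thm:Egawa}, $G$ is $H(D,q)$ or a Doob graph. The local graphs of the Shrikhande graph are $6$-cycles, so a Doob graph is not locally $DK_3$. Hence $G\cong H(D,q)$.
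\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $G$ be cospectral with $H(D,q)$. By Lemma \ref{lem:cospectral}, $G$ is of type $(D,q)$, and the average of $t(x)$ is $D\binom{q-1}2$. So equality holds in Theorem \ref{thm:structure} at every vertex, and $G$ is locally $DK_{q-1}$. Since $q>D$, Theorem \ref{thm:geometric} gives $G\cong H(D,q)$.
\end{proof}

\begin{remark}\label{rem:sharp}
A known construction (see \cite{DHKS}) shows that the condition $q>D$ in Theorem \ref{thm:geometric} is sharp. Let $3\leq q\leq D$. Let $H^*$ be the graph whose vertices are the lines of $H(q,q)$, two lines being adjacent if they meet. The vertex-line incidence matrix $N$ of $H(q,q)$ is square, and
$$NN^T=A(H(q,q))+qI,\qquad N^TN=A(H^*)+qI.$$
So $H^*$ is cospectral with $H(q,q)$. It is locally $qK_{q-1}$ by \eqref{eq:one}. The disjoint lines $(*,1,1,\ldots,1)$ and $(*,2,1,\ldots,1)$ have $q\geq3$ common neighbors in $H^*$. Hence the Cartesian product of $H^*$ with $D-q$ copies of $K_q$ is cospectral with $H(D,q)$ and is locally $DK_{q-1}$, but it is not a Hamming graph.
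\end{remark}

\end{document}
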